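\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Entanglement entropy to all orders]
{The entanglement entropy of integer quantum Hall states to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the Toeplitz operator whose symbol is the characteristic function of a domain in a compact K\"ahler manifold, acting on the holomorphic sections of a high power of a positive line bundle. The entanglement entropies of the integer quantum Hall state are traces of functions of this operator. Their leading term, the area law, was found in \cite{CE}. We prove that the von Neumann entropy and all R\'enyi entropies have complete asymptotic expansions, in any dimension if the boundary is smooth, and for curvilinear polygons on a Riemann surface. On a surface we identify the constant term. It has no topological part and is the sum of the values of a universal function at the angles of the polygon, as predicted numerically in \cite{RS2}.
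\end{abstract}

\section{Introduction}

Many quantities attached to a system of free fermions are traces of functions of a projection compressed to a region of space. A basic example comes from the integer quantum Hall effect. Let $L$ be a positive Hermitian line bundle on a compact complex manifold $X$ of dimension $n$ and let $\Pi$ be the orthogonal projection onto the holomorphic sections of $L^k$. In the integer quantum Hall state all these sections are occupied. Its entanglement entropies in a domain $A\subset X$ are the traces $\tr f(T)$, where $T=\Pi 1_A\Pi$ and $f$ is one of the functions
\begin{equation}\label{E:entropy}
f_1(t)=-t\log t-(1-t)\log(1-t),\quad
f_\gamma(t)=\frac{\log(t^\gamma+(1-t)^\gamma)}{1-\gamma}.
\end{equation}
They give the von Neumann entropy and the R\'enyi entropy of order $\gamma>0$, $\gamma\ne1$, respectively.

The leading term as $k\to\infty$ is known. Assume that $\p A$ is smooth and that $f$ is continuous, vanishes at $0$ and $1$, and is H\"older continuous at these points. It was proved in \cite{CE} that
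\begin{equation}\label{E:area}
\tr f(T)=e_0(f)\Vol(\p A)\,k^{n-\frac12}+o(k^{n-\frac12}),
\end{equation}
where, with the metric normalized as in Section 2,
\[
e_0(f)=\pi^{-n}\int_\R f\left(\sqrt{2/\pi}\int_\tau^\infty e^{-2s^2}ds\right)d\tau .
\]
The area law for Landau levels in the plane was proved in \cite{LSS}. See also \cite{O} for anti-Wick operators.

Much of the physical interest lies in the next term. On a surface, the constant term of the entropy is used to detect topological order \cite{KP}, \cite{LW}. For the integer quantum Hall state it is expected to vanish if $\p A$ is smooth \cite{RS1}. If $A$ has corners with angles $\theta_p$, the numerical computations in \cite{RS2} and \cite{SFLW} indicate that
\begin{equation}\label{E:corner}
\tr f_\gamma(T)=e_0(f_\gamma)|\p A|\sqrt k+\sum_p b_{f_\gamma}(\theta_p)+o(1)
\end{equation}
with a universal function $b_{f_\gamma}$.

If $f$ is a polynomial, the trace is an explicit multiple integral. Its complete expansion for a smooth boundary was obtained in \cite{CE}, and its corner terms were studied in \cite{ESW} and \cite{BESW}. One can pass from polynomials to the functions (\ref{E:entropy}) by approximation in (\ref{E:area}), but not in the lower order terms, because the error of approximation is multiplied by $k^{n-1/2}$. Moreover, these functions are in general singular at $0$ and $1$, where almost all the eigenvalues of $T$ accumulate. To our knowledge, no term beyond the first has been established for the entropy of a general domain.

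In this paper we prove that $\tr f(T)$ has a complete asymptotic expansion for a class of functions which contains all the functions (\ref{E:entropy}). For a smooth boundary we do this in any dimension (Theorem \ref{T:smooth}). The expansion of an entropy then contains only the powers $k^{n-1/2-j}$ with integer $j\ge0$, and so has no constant term. For $n=1$ we also treat curvilinear polygons (Theorem \ref{T:polygon}) and obtain (\ref{E:corner}) with the error $O(k^{-1/2})$. We show that the corner function of the von Neumann entropy is nonpositive and concave. We do not give a closed formula for it, and we do not consider corners for $n>1$.

We express the trace through the reproducing kernel of a weight which jumps by a factor $e^\lambda$ across $\p A$. This is a form of the relation between entropy and counting statistics found in \cite{KL}. After a rescaling as in \cite{DLM}, the reproducing property determines a formal expansion of this kernel. The singularities of $f$ correspond to $|\re\lambda|\to\infty$, where the weight degenerates exponentially. The main point is that the formal coefficients nevertheless grow only polynomially in $\lambda$, which we deduce from Markov's inequality. Our bound for the remainder does grow exponentially, but at a rate which is independent of the order of the expansion. These two estimates suffice to integrate in $\lambda$.

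\section{Weighted reproducing kernels}

We assume that $X$ is connected. If $e$ is a local holomorphic frame of $L$ and $|e|^2=e^{-\varphi}$, the K\"ahler form is $\omega=\frac i2\p\bar\p\varphi$. Thus $\varphi=|z|^2$ gives the Euclidean metric. We set
\[
h=k^{-1/2},\qquad dv=\omega^n/n!,\qquad dv_k=k^n dv,
\]
and use $dv_k$ to define the $L^2$ product of sections of $L^k$. Denote by $H_k$ the space of holomorphic sections. We regard the value of a section at $y\in X$ as a number by choosing a unit vector in the fiber, and define $\Pi_y\in H_k$ by $\langle v,\Pi_y\rangle=v(y)$. We will use three standard facts (see \cite{MM1}, \cite{MM2}). For large $k$ and every smooth section $\sigma$,
\begin{equation}\label{E:facts}
\dim H_k\le Ck^n,\quad |\Pi_y(y')|\le Ce^{-c\,d(y,y')/h},\quad \|\sigma-\Pi\sigma\|\le C\|\bar\p\sigma\|,
\end{equation}
where $C,c>0$ do not depend on $k$.

Let $A\subset X$ be a nonempty open set which is not dense and whose boundary has measure zero. The eigenvalues $t_i$ of $T=\Pi1_A\Pi$ on $H_k$ lie in $(0,1)$. We write $t=(1+e^{-s})^{-1}$ and denote by $s_i$ the corresponding values of $s$.

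{\it We say that $f\in C^\infty(0,1)$ is admissible if there is $\beta_0>0$ such that every derivative of the function $F(s)=f(t)$, including $F$ itself, is $O(e^{-\beta_0|s|})$. We say that $f$ is symmetric if $f(1-t)=f(t)$.}

The functions (\ref{E:entropy}) are admissible and symmetric. Every polynomial vanishing at $0$ and $1$ is admissible.

For $\lambda$ in the strip $\Sigma=\{|\im\lambda|<\pi\}$ we set
\[
r=|\re\lambda|,\qquad \eta=\cos(\tfrac12\im\lambda),\qquad \Lambda=(1+r)/\eta .
\]
Let $G(z)=(2\cosh(z/2))^{-2}$. We prove in the Appendix that for every admissible $f$ there are $\beta>0$ and a complex measure $m_f$ on $\Sigma$ such that
\begin{equation}\label{E:repr}
F(s)=\int_\Sigma G(s+\lambda)\,dm_f(\lambda),\qquad \int_\Sigma\Lambda^l e^{\beta r}\,|dm_f|<\infty
\end{equation}
for all real $s$ and all $l$. Since $G$ is even, for a symmetric $f$ we can and will take $m_f$ invariant under $\lambda\mapsto-\lambda$.

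Define the weight $w$ to be $e^{\lambda/2}$ on $A$ and $e^{-\lambda/2}$ on $X\setminus A$, and let $M=\Pi w\Pi$ on $H_k$. As $\re w=\eta|w|$, the operator $M$ is invertible and
\begin{equation}\label{E:crude}
\|M^{-1}\|\le e^{r/2}/\eta .
\end{equation}
The section $K^\lambda_y=M^{-1}\Pi_y$ is characterized by the reproducing property
\begin{equation}\label{E:reprod}
\int_X wK^\lambda_y\,\bar v\,dv_k=\overline{v(y)},\qquad v\in H_k .
\end{equation}
We call $A$ and $X\setminus A$ the two sides of $\p A$. Denote by $A_y$ the side which does not contain $y$ and set
\[
\nu_\lambda(y)=\frac12\int_{A_y}K_y^\lambda\,\overline{K_y^{\bar\lambda}}\,dv_k .
\]

\begin{lemma}\label{L:trace}
We have $\int_X\nu_\lambda\,dv_k=\sum_iG(s_i+\lambda)$. The absolute value of this sum is at most $Ck^n\Lambda^2$.
\end{lemma}
\begin{proof}
The operator $M=e^{\lambda/2}T+e^{-\lambda/2}(1-T)$ commutes with $T$, and replacing $\lambda$ with $\bar\lambda$ gives $M^*$. Hence $\nu_\lambda(y)=\frac12\langle(1-T)M^{-2}\Pi_y,\Pi_y\rangle$ for $y\in A$. The integral of this function over $A$ is $\frac12\tr T(1-T)M^{-2}$. The integral of $\nu_\lambda$ over $X\setminus A$ is the same. The eigenvalues of $T(1-T)M^{-2}$ are $G(s_i+\lambda)$, and $|G(s+\lambda)|\le(2\eta)^{-2}$ for real $s$.
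\end{proof}

\section{Weighted estimates in the Bargmann space}

Let $\F\subset L^2(\C^n)$ be the space of the functions $u=ge^{-|\xi|^2/2}$ with $g$ entire. The orthogonal projection $\Pi_0$ onto $\F$ has the kernel
\[
\Pi_0(\xi,\zeta)=\pi^{-n}e^{\xi\cdot\bar\zeta-|\xi|^2/2-|\zeta|^2/2}.
\]
Write $\jb\xi=(1+|\xi|^2)^{1/2}$. Denote by $\Sc$ the space of all $u\in\F$ such that $\jb\xi^mu\in L^2$ for every $m$. For $u\in\F$ and $x\in\C^n$ we set
\[
D^\alpha u=e^{-|\xi|^2/2}(\p-\bar\xi)^\alpha g,\qquad
g_x(\zeta)=g(x+\zeta)e^{-\zeta\cdot\bar x-|x|^2/2}.
\]
Then $|g_x(\zeta)|e^{-|\zeta|^2/2}=|u(x+\zeta)|$ and $D^\alpha u(x)=\p^\alpha g_x(0)$.

Let $\Gamma$ be the half-space $\{\re\xi_1<0\}$ or, for $n=1$, an open sector with vertex $0$ and angle in $(0,2\pi)$. In this section and the next one, $w$ is $e^{\lambda/2}$ on $\Gamma$ and $e^{-\lambda/2}$ on its complement. For any function $u$ set
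\[
\|u\|_{x,m}=\big\|\jb{\xi-x}^m|w|^{1/2}u\big\|_{L^2}.
\]

{\it We write $a\lesssim b$ if $a\le C\Lambda^lb$, where $C$ and $l$ do not depend on $\lambda$, on the point $x$, or on the functions involved.}

These constants may depend on $\Gamma$ and on indices such as $\alpha$ and $m$.

\begin{lemma}\label{L:Markov}
For $u\in\F$ we have
\[
|w(x)|^{1/2}|D^\alpha u(x)|\lesssim\big\||w|^{1/2}u\big\|_{L^2(B(x,3))}.
\]
Consequently, for every real $m$,
\begin{equation}\label{E:Bern}
|w(x)|^{1/2}|D^\alpha u(x)|\lesssim\|u\|_{x,m},\qquad \|D^\alpha u\|_{x,m}\lesssim\|u\|_{x,m}.
\end{equation}
\end{lemma}
\begin{proof}
The point $x$ is a vertex of a parallelepiped $x+Q$ of diameter at most one whose interior lies on the same side of $\p\Gamma$ as $x$. We can take $Q$ congruent to one of two fixed parallelepipeds. Indeed, each side is a convex cone or a union of two half-planes.

By Markov's inequality, the orthonormal Legendre polynomials on $[-1,1]$ satisfy $|P_j^{(i)}|\le(j+\frac12)^{1/2}j^{2i}$. Expanding in their products and using the Cauchy--Schwarz inequality, we see that any polynomial $P$ of degree less than $d$ in $2n$ real variables satisfies
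\[
|\p^\alpha P(0)|\le Cd^{2|\alpha|+2n}\|P\|_{L^2(Q)} .
\]
Let $a$ and $b$ be the $L^2$ norms of $u$ on $x+Q$ and on $B(x,3)$, respectively. Then $|g_x|\le Cb$ on $B(0,2)$. Therefore the Taylor polynomial $P$ of $g_x$ of degree $d-1$ differs from $g_x$ by at most $C2^{-d}b$ on $Q$. For $d>|\alpha|$ we get
\[
|D^\alpha u(x)|=|\p^\alpha P(0)|\le Cd^{2|\alpha|+2n}(a+2^{-d}b).
\]
Take $d=|\alpha|+1+\lceil r\rceil$. Then
\[
|w(x)|^{1/2}2^{-d}\le e^{-r/4}=\min|w|^{1/2}.
\]
Since $|w|=|w(x)|$ almost everywhere on $x+Q$, the first statement follows. It implies the first inequality in (\ref{E:Bern}). To obtain the second one, we apply it at every point, square, multiply by $\jb{\xi-x}^{2m}$, and integrate.
\end{proof}

Set $q_0(u,v)=\int wu\bar v\,d\xi$.

\begin{proposition}\label{P:inverse}
Let $\ell$ be an antilinear functional on $\Sc$ such that $|\ell(v)|\le c_m\|v\|_{x,-m}$ for all integers $m\ge0$. There exists a unique $u\in\Sc$ such that $q_0(u,v)=\ell(v)$ for all $v\in\Sc$. It satisfies $\|u\|_{x,m}\lesssim c_m$.
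\end{proposition}
\begin{proof}
We prove existence for a fixed $\lambda$. We have $\ell(v)=\langle b,v\rangle$ with $b\in\F$. The function $b(\zeta)=\ell(\Pi_0(\cdot,\zeta))$ decreases rapidly, so $b\in\Sc$. The operator $M_0=\Pi_0w\Pi_0+1-\Pi_0$ is invertible on $L^2$ and commutes with $\Pi_0$. By the Schur test,
\[
\big\|\jb{\varepsilon\xi}^m\Pi_0\jb{\varepsilon\xi}^{-m}-\Pi_0\big\|\to0\quad\mbox{as }\varepsilon\to0 .
\]
Thus $M_0$ is also invertible on $\jb\xi^{-m}L^2$ for every $m$. Therefore $u=M_0^{-1}b$ is a solution and lies in $\Sc$.

Uniqueness and the estimate follow from the inequality
\begin{equation}\label{E:apriori}
\|u\|_{x,m}\lesssim N_m(u):=\sup_{v\in\Sc\setminus\{0\}}\frac{|q_0(u,v)|}{\|v\|_{x,-m}},\qquad u\in\Sc,
\end{equation}
which we prove by induction on $m$. For $m=0$ it holds because $\re q_0(u,u)=\eta\|u\|_{x,0}^2$. Let $m\ge1$. Given $v=ge^{-|\xi|^2/2}\in\Sc$, set
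\[
v'=(\p_ig-\bar x_ig)e^{-|\xi|^2/2}=D_iv+(\bar\xi_i-\bar x_i)v .
\]
By (\ref{E:Bern}), $v'\in\Sc$ and $\|v'\|_{x,-m}\lesssim\|v\|_{x,1-m}$. We have
\[
q_0((\xi_i-x_i)u,v)=q_0(u,v')-\int wu\,\overline{D_iv}\,d\xi .
\]
Using (\ref{E:Bern}) again, we obtain
\[
N_{m-1}((\xi_i-x_i)u)\lesssim N_m(u)+\|u\|_{x,m-1}.
\]
Also $N_{m-1}(u)\le N_m(u)$. The induction assumption, applied to $u$ and to each $(\xi_i-x_i)u$, now gives (\ref{E:apriori}).
\end{proof}

\section{Formal reproducing kernels}

{\it A chart at $p\in\p A$ consists of holomorphic coordinates $z$ centered at $p$, a holomorphic frame $e$ of $L$ for which $\varphi=|z|^2+O(|z|^3)$, a cone $\Gamma$ as in Section 3, and a smooth local diffeomorphism $z=\Psi(\xi)=\xi+O(|\xi|^2)$.}

All estimates below are uniform if the chart varies in a compact smooth family with $\Gamma$ fixed. Write $dv=a(\xi)d\xi$, so that $a(0)=1$, and denote by $a_i$ the homogeneous Taylor components of $a$.

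To $u=ge^{-|\xi|^2/2}\in\F$ we attach the local holomorphic section $\hat u=g(z/h)e^{\otimes k}$. Its value at the point $\Psi(h\xi)$, in the unit frame, is
\[
U_hu(\xi)=g\big(\Psi(h\xi)/h\big)\exp\big(-\varphi(\Psi(h\xi))/2h^2\big).
\]
We can rewrite it as
\[
U_hu(\xi)=g_\xi\big(\psi_2(h\xi)/h\big)\exp\big(\psi_3(h\xi)/h^2\big),
\]
where the functions
\[
\psi_2=\Psi(\xi)-\xi\quad\mbox{and}\quad\psi_3=\psi_2\cdot\bar\xi+\tfrac12\big(|\xi|^2-\varphi(\Psi(\xi))\big)
\]
vanish at $0$ to orders at least two and three, respectively. Taylor's formula in $h$ gives operators
\[
U_0=1,\qquad U_i=\sum_{|\alpha|\le i}P_{i\alpha}(\xi,\bar\xi)D^\alpha,\qquad \deg P_{i\alpha}\le3i,
\]
such that, for $|\xi|\le Ch^{-1/10}$ and every $N\ge0$,
\begin{equation}\label{E:Taylor}
\Big|U_hu(\xi)-\sum_{i<N}h^iU_iu(\xi)\Big|\le C_Nh^N\jb\xi^{3N}\|u\|_{L^2(B(\xi,2))}.
\end{equation}
Given a bounded function $\varpi$, we define the forms
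\[
q_i^\varpi(u,v)=\sum_{i_1+i_2+i_3=i}\int\varpi\,U_{i_1}u\,\overline{U_{i_2}v}\,a_{i_3}\,d\xi,\qquad u,v\in\Sc .
\]
They are the coefficients of the formal expansion of $\int\varpi\,U_hu\,\overline{U_hv}\,a(h\xi)d\xi$, and $q_0^w=q_0$. Since $\jb\xi\le2\jb x\jb{\xi-x}$, we get from (\ref{E:Bern}) that
\begin{equation}\label{E:qi}
|q_i^w(u,v)|\lesssim\jb x^{3i}\|u\|_{x,m+3i}\|v\|_{x,-m}.
\end{equation}

The formal counterpart of (\ref{E:reprod}) is the system
\begin{equation}\label{E:formal}
\sum_{i=0}^jq_i^w(u_{j-i},v)=\overline{U_jv(x)},\qquad v\in\Sc,\quad j\ge0 .
\end{equation}

\begin{lemma}\label{L:formal}
The system (\ref{E:formal}) has a unique solution $u_j=u_j(x,\lambda)\in\Sc$. For all $j$ and $m$,
\begin{equation}\label{E:uj}
|w(x)|^{1/2}\|u_j\|_{x,m}\lesssim\jb x^{3j}.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{E:Bern}), $|w(x)|^{1/2}|U_jv(x)|\lesssim\jb x^{3j}\|v\|_{x,-m}$. Assume that $u_0,\ldots,u_{j-1}$ have been found and satisfy (\ref{E:uj}) for all $m$. By (\ref{E:qi}), the terms of (\ref{E:formal}) with $i\ge1$ obey the same bound as $U_jv(x)$. Proposition \ref{P:inverse} then gives $u_j$ and (\ref{E:uj}).
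\end{proof}

Let $\varpi_x$ be the characteristic function of the side of $\p\Gamma$ which does not contain $x$. We set
\[
\nu_j(x,\lambda)=\frac12\sum_{i+j_1+j_2=j}q_i^{\varpi_x}\big(u_{j_1}(x,\lambda),u_{j_2}(x,\bar\lambda)\big).
\]
Where $\varpi_x(\xi)=1$, we have $|w(\xi)w(x)|=1$ and $|\xi-x|\ge d(x,\p\Gamma)$. It follows from (\ref{E:Bern}) and (\ref{E:uj}) that, for every $m$,
\begin{equation}\label{E:nuj}
|\nu_j(x,\lambda)|\lesssim\jb x^{3j}\jb{d(x,\p\Gamma)}^{-m}.
\end{equation}
The recursion shows that $\nu_j(x,\lambda)$ is a polynomial in finitely many Taylor coefficients of $\varphi$, $a$, and $\Psi$. In particular, $\nu_0$ depends only on $\Gamma$.

\begin{lemma}\label{L:parity}
If $\Gamma$ is a half-space, then $\nu_j(-x,-\lambda)=(-1)^j\nu_j(x,\lambda)$ for $x\notin\p\Gamma$.
\end{lemma}
\begin{proof}
Let $Iu(\xi)=u(-\xi)$. The formula for $U_h$ makes sense for negative $h$ and gives $IU_{-h}I=U_h$. Thus $IU_iI=(-1)^iU_i$. Also $Ia_i=(-1)^ia_i$, and $I$ transforms the weight with parameter $\lambda$ into the weight with parameter $-\lambda$. By uniqueness, $u_j(-x,-\lambda)=(-1)^jIu_j(x,\lambda)$, which implies the claim.
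\end{proof}

\section{Comparison with the reproducing kernel on $X$}

We denote by $O_N$ any quantity bounded by
\[
C\Lambda^le^{cr}h^{N/2},
\]
where $C$ and $l$ may depend on $N$ but $c$ does not. Fix $\delta\in(0,1/10]$ and set $R=h^{-\delta}$.

{\it We say that a chart is adapted at the scale $R$ if, for $|\xi|\le4R$, the point $\Psi(h\xi)$ lies in $A$ exactly when $\xi\in\Gamma$.}

\begin{proposition}\label{P:compare}
If a chart is adapted at the scale $R$ and $|x|\le R$, then
\[
\nu_\lambda(\Psi(hx))=\sum_{j<N}h^j\nu_j(x,\lambda)+O_N .
\]
If $d(y,\p A)\ge hR$, then $\nu_\lambda(y)=O_N$ for every $N$.
\end{proposition}
\begin{proof}
Set $y=\Psi(hx)$ and $u=\sum_{j<N}h^ju_j(x,\lambda)$. Observe that $hR^3\le h^{7/10}$. By (\ref{E:uj}) and (\ref{E:Bern}),
\begin{equation}\label{E:udecay}
\|\jb{\xi-x}^mD^\alpha u\|_{L^2}\lesssim e^{r/2}
\end{equation}
for all $m$ and $\alpha$. Hence the $L^2$ norm on $\{|\xi|\ge3R/2\}$ of the product of $D^\alpha u$ with any fixed polynomial is $O_N$, and it remains so after multiplication by $h^{-1}$.

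Let $\chi_0$ be a cutoff function of $\xi/R$, equal to $1$ for $|\xi|\le2R$ and to $0$ for $|\xi|\ge3R$. We regard it as a function on $X$ by means of $\xi\mapsto\Psi(h\xi)$ and set $\sigma=\chi_0\hat u$. Then $\|\bar\p\sigma\|=O_N$, and (\ref{E:facts}) gives $\|\sigma-\Pi\sigma\|=O_N$.

We will check that $\sigma$ satisfies (\ref{E:reprod}) approximately. Let $v\in H_k$ have norm one. Write $v=g(z/h)e^{\otimes k}$ near $p$. Let $v_0(\zeta)$ be $g(\zeta)e^{-|\zeta|^2/2}$ for $|\zeta|<5R$ and zero elsewhere. Since $\varphi(h\zeta)/h^2-|\zeta|^2$ is bounded on this ball, $\|v_0\|_{L^2}\le C$. Set $\tilde v=\Pi_0v_0\in\Sc$. For $|\zeta|\le4R$ the mean value property gives
\[
\int_{B(\zeta,R)}\Pi_0(\zeta,\zeta')v_0(\zeta')\,d\zeta'=v_0(\zeta)\,\pi^{-n}\int_{B(0,R)}e^{-|\zeta'|^2}d\zeta' .
\]
The integral over the complement of $B(\zeta,R)$ is $O(h^\infty)$ by the Cauchy--Schwarz inequality. Thus $\tilde v=v_0+O(h^\infty)$ on $B(0,4R)$. It follows that the value of $v$ at $\Psi(h\xi)$ is $U_h\tilde v(\xi)+O(h^\infty)$ for $|\xi|\le3R$.

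Now we use (\ref{E:Taylor}), remove the cutoff by (\ref{E:udecay}), and apply (\ref{E:formal}):
\begin{align*}
\int_Xw\sigma\bar v\,dv_k&=\int\chi_0\,w\,U_hu\,\overline{U_h\tilde v}\,a(h\xi)\,d\xi+O_N\\
&=\sum_{i<N}h^iq_i^w(u,\tilde v)+O_N\\
&=\sum_{j<N}h^j\,\overline{U_j\tilde v(x)}+O_N=\overline{v(y)}+O_N .
\end{align*}
In the third equality we have dropped the terms $h^{i+j}q_i^w(u_j,\tilde v)$ with $i+j\ge N$. They are $O_N$ by (\ref{E:qi}) and (\ref{E:uj}). In these estimates the passage between weighted and unweighted norms costs a factor $e^{cr}$, where $c$ is independent of $N$.

We have shown that $\|M\Pi\sigma-\Pi_y\|=O_N$. By (\ref{E:crude}), $\|K^\lambda_y-\sigma\|=O_N$. The same holds for $\bar\lambda$, with the corresponding section $\sigma'$. As the norms of $\sigma$ and $\sigma'$ are $\lesssim e^{r/2}$, we get
\[
\nu_\lambda(y)=\frac12\int_{A_y}\sigma\,\overline{\sigma'}\,dv_k+O_N .
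\]
Expanding this integral as above, with $\varpi_x$ in place of $w$, we obtain the first statement.

Now let $d(y,\p A)\ge hR$. By (\ref{E:facts}), the $L^2$ norm of $\Pi_y$ on $A_y$ is $O(h^\infty)$. Hence $\|M\Pi_y-w(y)\Pi_y\|=O_N$, and so $\|K_y^\lambda-w(y)^{-1}\Pi_y\|=O_N$. Therefore the norms of $K_y^\lambda$ and $K_y^{\bar\lambda}$ on $A_y$ are $O_N$, which proves the second statement.
\end{proof}

Given an admissible function $f$, we set
\[
\nu_j^f(x)=\int_\Sigma\nu_j(x,\lambda)\,dm_f(\lambda).
\]
This integral converges by (\ref{E:repr}) and (\ref{E:nuj}), and for every $m$,
\begin{equation}\label{E:nuf}
|\nu^f_j(x)|\le C\jb x^{3j}\jb{d(x,\p\Gamma)}^{-m}.
\end{equation}

\begin{corollary}\label{C:density}
For every $P>0$ there is a function $\nu^f$ on $X$, depending on $k$ and $P$, such that
\[
\tr f(T)=\int_X\nu^fdv_k+O(h^P).
\]
For each fixed $\delta\in(0,1/10]$ and all sufficiently large $N$, it satisfies
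\[
\nu^f(\Psi(hx))=\sum_{j<N}h^j\nu_j^f(x)+O(h^{P+2n})
\]
if the chart is adapted at the scale $R$ and $|x|\le R$. Also $\nu^f(y)=O(h^{P+2n})$ if $d(y,\p A)\ge hR$.
\end{corollary}
\begin{proof}
Set $B=(P+2n)/\beta$ and let $\nu^f$ be the integral of $\nu_\lambda$ with respect to $m_f$ over the set $\{r\le B\log(1/h)\}$. By (\ref{E:repr}), the integral of any power of $\Lambda$ with respect to $|m_f|$ over the complement of this set is $O(h^{P+2n})$. Together with Lemma \ref{L:trace}, this gives the formula for the trace. By (\ref{E:nuj}), the same truncation changes $h^j\nu_j^f(x)$ by $O(h^{P+2n})$ for $|x|\le R$. Finally, the integral of $O_N$ over the truncated set is $O(h^{N/2-cB})$. Since $c$ does not depend on $N$, this is $O(h^{P+2n})$ for large $N$.
\end{proof}

\section{Domains with smooth boundary}

Assume that $\p A$ is a smooth hypersurface and that $A$ lies on one side of it. Let $\mathbf n$ be the outer unit normal. At $p\in\p A$ we take $\Gamma=\{\re\xi_1<0\}$ and choose the coordinates $z$ so that $\mathbf n(p)$ is the first basis vector $\epsilon_1$. For $\xi'\in\p\Gamma$, let $p'$ be the image of $\xi'$ under the exponential map of $\p A$ at $p$, and set
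\[
\Psi(t\epsilon_1+\xi')=\exp_{p'}(t\,\mathbf n(p')).
\]
These charts are adapted at the scale $R$ for small $h$. Locally on $\p A$ they can be chosen to depend smoothly on $p$.

In the collar of $\p A$ we have $dv=J(p,t)\,dt\,dp$, where $J\sim\sum_iJ_i(p)t^i$ and $J_0=1$. We define
\[
e_j(f;p)=\sum_{i=0}^jJ_i(p)\int_\R\tau^i\,\nu^f_{j-i}(\tau\epsilon_1)\,d\tau .
\]
The integrands decrease rapidly by (\ref{E:nuf}). The numbers $\nu_j(\tau\epsilon_1,\lambda)$ do not depend on the choice of $z$ and $e$, because by Proposition \ref{P:compare} they are the coefficients of the expansion of $\nu_\lambda(\exp_p(h\tau\mathbf n))$. Thus $e_j(f;p)$ is a smooth function of $p$, determined by finite jets of the metric and of $\p A$ at $p$. Corollary \ref{C:density} gives, for large $N$,
\begin{equation}\label{E:collar}
\int_{-R}^R\nu^f(\exp_p(h\tau\mathbf n))J(p,h\tau)\,d\tau=\sum_{j<N}h^je_j(f;p)+O(h^{P+2n-1}).
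\end{equation}
The points at a distance greater than $hR$ from $\p A$ contribute $O(h^P)$ to the trace. On the collar, $dv_k=h^{1-2n}J(p,h\tau)\,d\tau\,dp$. So we obtain the expansion of the trace by integrating (\ref{E:collar}) over $\p A$.

The function $e_0(f;p)$ is a constant which depends only on $f$ and $n$. By (\ref{E:area}), it is $e_0(f)$. If $f$ is symmetric, Lemma \ref{L:parity} and the symmetry of $m_f$ show that $\nu_j^f(-x)=(-1)^j\nu_j^f(x)$. Hence $e_j(f;p)=0$ for odd $j$. We arrive at the following result.

\begin{theorem}\label{T:smooth}
Let $A\subset X$ be a domain with smooth boundary and let $f$ be admissible. Then, for every $N$,
\[
\tr f(T)=\sum_{j<N}k^{n-\frac{j+1}2}\int_{\p A}e_j(f;p)\,dp+O\big(k^{n-\frac{N+1}2}\big).
\]
If $f$ is symmetric, the terms with odd $j$ vanish. In particular, the von Neumann entropy and all R\'enyi entropies have complete expansions in the powers $k^{n-1/2},k^{n-3/2},\ldots$, and these expansions have no constant term.
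\end{theorem}

For $n=1$ we can choose $z$ and $e$ so that $\varphi=|z|^2+O(|z|^4)$. Then the quadratic part of $\Psi$, the function $a_1$, and $J_1$ are universal multiples of the geodesic curvature $\kappa$ of $\p A$. They enter $e_1$ linearly. Therefore
\begin{equation}\label{E:e1}
e_1(f;p)=\mu(f)\kappa(p),
\end{equation}
where $\mu(f)$ depends only on $f$ and vanishes if $f$ is symmetric.

\section{Polygons on a Riemann surface}

In this section $n=1$.

{\it A polygon is an open set $A$ whose boundary is a finite disjoint union of piecewise smooth simple closed curves, with $A$ on one side of each curve. The edges are smooth up to their endpoints. At each vertex $p$ they meet at an angle $\theta_p\in(0,2\pi)$, $\theta_p\ne\pi$, measured inside $A$.}

We extend each edge smoothly a little beyond its endpoints. The functions $e_j(f;\cdot)$ are then defined and smooth on each closed edge.

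At a vertex $p$ we take for $\Gamma$ the tangent sector of $A$. The two extended edges cross transversally. We use their defining functions as real coordinates and correct by a linear map. This gives a diffeomorphism $\Psi$ which is tangent to the identity and maps $\Gamma$ onto $A$ near $p$.

We need a cutoff which fits the collars of both edges. For a point near $p$, let $s_\pm$ be the signed arclength from $p$ to its orthogonal projection onto the extended edges. Choose a smooth partition of unity $\vartheta_++\vartheta_-+\vartheta_0=1$ in the variable $\xi/|\xi|$, depending only on $\p\Gamma$. We require that $\vartheta_\pm$ equal one near the corresponding ray of $\p\Gamma$ and be supported in a small arc around it. Define a function $\rho$ near $p$ by
\[
\rho(\Psi(\xi))=\vartheta_+s_++\vartheta_-s_-+\vartheta_0|\xi| .
\]
The quotient $\rho(\Psi(\xi))/|\xi|$ is positive and smooth in polar coordinates up to $|\xi|=0$. The homogeneous function
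\[
\rho_0(\xi)=\lim_{h\to0}\rho(\Psi(h\xi))/h
\]
depends only on $\p\Gamma$. Fix a smooth function $\chi$ on $[0,\infty)$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For each vertex choose a number
\begin{equation}\label{E:range}
R_p\in[h^{-1/20},h^{-1/15}]
\end{equation}
and set $\chi_p=\chi(\rho/hR_p)$.

\begin{lemma}\label{L:split}
There are functions $A_{p,j}$ on $[1,\infty)$, independent of $h$, with the following property. For every $P$ and all sufficiently large $N$,
\begin{equation}\label{E:split}
\tr f(T)=\sum_{j\le N}h^{j-1}\int_{\p A}e_j+\sum_p\sum_{j<N}h^jA_{p,j}(R_p)+O(h^P)
\end{equation}
uniformly in the range (\ref{E:range}). Moreover,
\begin{equation}\label{E:A0}
A_{p,0}(R)=\int_\C\chi(\rho_0/R)\,\nu_0^f\,d\xi-2e_0(f)R\int_0^\infty\chi(\tau)\,d\tau .
\end{equation}
\end{lemma}
\begin{proof}
The support of $\chi_p$ corresponds to $|\xi|\le CR_p$. So we can use Corollary \ref{C:density} with $\delta=1/10$ in the chart at $p$ to expand
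\[
\int_X\chi_p\nu^fdv_k=\int\chi\left(\frac{\rho(\Psi(h\xi))}{hR_p}\right)\nu^f(\Psi(h\xi))\,a(h\xi)\,d\xi .
\]
We expand the first and the last factors in $h$, keeping $R_p$ fixed. Their derivatives of order $i$ in $h$ are $O(R_p^i)$. By (\ref{E:nuf}), the integral equals
\[
\sum_{j<N}h^jB_{p,j}(R_p)+O(h^P),\qquad B_{p,j}(R)=O(R^{3j+2}),
\]
for large $N$. The function $B_{p,0}$ is the first term in (\ref{E:A0}).

On the support of $1-\sum_p\chi_p$ we use Corollary \ref{C:density} with $\delta=1/40$. Only the points within the distance $h^{39/40}$ of $\p A$ have to be considered. Their distance from the vertices is at least a constant multiple of $h^{19/20}$, which is much larger. Hence each such point lies in the collar of a single edge, and the chart of that edge is adapted at the scale $h^{-1/40}$. At these points $\chi_p=\chi(s/hR_p)$ on the two edges issuing from $p$, where $s$ is the arclength from $p$, and $\chi_p=0$ on the other edges. By (\ref{E:collar}), this part of the integral is
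\[
\sum_{j\le N}h^{j-1}\int_{\p A}e_j-\sum_{p,\pm}\sum_{j\le N}h^jR_p\int_0^\infty\chi(\tau)\,e_j^{p,\pm}(hR_p\tau)\,d\tau+O(h^P).
\]
Here $e_j^{p,\pm}$ is $e_j$ on the two edges at $p$, as a function of $s$. We expand it by Taylor's formula at $s=0$. The contribution of $p$ to the second sum becomes $\sum_{j<N}h^jC_{p,j}(R_p)+O(h^P)$, where $C_{p,j}$ is a polynomial of degree at most $j+1$ and $C_{p,0}(R)=2e_0(f)R\int\chi$. It remains to set $A_{p,j}=B_{p,j}-C_{p,j}$.
\end{proof}

The left-hand side of (\ref{E:split}) does not depend on the numbers $R_p$. This determines the behavior of the functions $A_{p,j}$ at infinity.

\begin{lemma}\label{L:match}
There are constants $a_{p,j}$ such that $A_{p,j}(R)=a_{p,j}+O(R^{-m})$ as $R\to\infty$, for every $m$.
\end{lemma}
\begin{proof}
Fix $p$, $P$, and a large $N$. Let $\varrho$ be large and let $R,R'\in[\varrho,2\varrho]$. Both $R$ and $R'$ lie in the range (\ref{E:range}) if $(2\varrho)^{30}\le k\le\varrho^{40}$. In particular, this is true for
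\[
k_i=4^i\lceil(2\varrho)^{30}\rceil,\qquad 0\le i<N .
\]
The corresponding values of $h$ are $2^{-i}h_0$, where $h_0=k_0^{-1/2}$. We subtract the formulas (\ref{E:split}) with $R_p=R$ and $R_p=R'$, keeping the other cutoffs fixed, and get
\[
\sum_{j<N}2^{-ij}h_0^j\big(A_{p,j}(R)-A_{p,j}(R')\big)=O(h_0^P),\qquad0\le i<N .
\]
The Vandermonde matrix $(2^{-ij})$ is invertible. Therefore
\[
A_{p,j}(R)-A_{p,j}(R')=O(\varrho^{-15(P-j)})
\]
for $j<N$ and $j<P$. Since $P$ and $N$ can be taken arbitrarily large, summation over dyadic intervals proves the lemma.
\end{proof}

The function (\ref{E:A0}) depends only on $f$ and on the angle of $\Gamma$. We define the corner function by
\[
b_f(\theta_p)=\lim_{R\to\infty}A_{p,0}(R).
\]
Replacing $\Gamma$ with the complementary sector amounts to replacing $\lambda$ with $-\lambda$. Thus $b_f(2\pi-\theta)=b_f(\theta)$ if $f$ is symmetric. Combining Lemmas \ref{L:split} and \ref{L:match} with (\ref{E:e1}), we obtain our main result on polygons.

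\begin{theorem}\label{T:polygon}
Let $A$ be a polygon on a compact Riemann surface with a positive line bundle and let $f$ be admissible. There is a complete asymptotic expansion
\[
\tr f(T)\sim\sum_{j=0}^\infty c_jk^{\frac{1-j}2},
\]
in which
\[
c_0=e_0(f)|\p A|,\qquad c_1=\mu(f)\int_{\p A}\kappa\,ds+\sum_pb_f(\theta_p).
\]
The number $\mu(f)$ and the function $b_f$ depend only on $f$. For the von Neumann entropy and all R\'enyi entropies we have $\mu(f)=0$, so that
\[
\tr f_\gamma(T)=e_0(f_\gamma)|\p A|\sqrt k+\sum_pb_{f_\gamma}(\theta_p)+O(k^{-1/2}).
\]
\end{theorem}

Applying the theorem to a disc, a square, and a circular sector in a flat torus, we see that $\mu(f)$ and $b_f$ are determined by traces. So they do not depend on the auxiliary choices. If the torus is flat and the edges are straight, we can take $\varphi=|z|^2$ and $\Psi(\xi)=\xi$. Then $c_j=0$ for $j\ge2$, and the error in (\ref{E:corner}) is $O(k^{-\infty})$.

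Now that the corner function is known to exist, the strong subadditivity argument of \cite{HT} can be applied to it.

\begin{corollary}
Let $b=b_{f_1}$ be the corner function of the von Neumann entropy, and set $b(\pi)=0$. Then $b$ is nonpositive and concave on $(0,2\pi)$ and nondecreasing on $(0,\pi]$.
\end{corollary}
\begin{proof}
Denote by $S(A)$ the von Neumann entropy of $A$. For disjoint sets $A_1,A_2,A_3$ we have
\[
S(A_1\cup A_2)+S(A_2\cup A_3)\ge S(A_2)+S(A_1\cup A_2\cup A_3).
\]
This is the strong subadditivity of entropy \cite{LR} in its version for fermions \cite{AM}. It is applied to the finite dimensional one-particle space spanned by the restrictions of the elements of $H_k$ to the sets $A_i$ and to the complement of their union.

Take three consecutive circular sectors of a small disc in a flat torus, with angles $\theta_1,\theta_2,\theta_3$ whose sum is less than $2\pi$. We apply Theorem \ref{T:polygon} to the four entropies. The perimeters and the right angles on the circle cancel, and in the limit we get
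\[
b(\theta_1+\theta_2)+b(\theta_2+\theta_3)\ge b(\theta_2)+b(\theta_1+\theta_2+\theta_3).
\]
Given $0<\theta<\theta'\le\pi$, we take $\theta_1=\theta'-\theta$, $\theta_2=\theta$, and $\theta_3=2\pi-\theta-\theta'$. The symmetry of $b$ gives $b(\theta')\ge b(\theta)$. Hence $b$ is nonpositive and locally bounded. The choice $\theta_1=\theta_3$ shows that $b$ is midpoint concave. A locally bounded midpoint concave function is concave.
\end{proof}

\section{Appendix}

Here we construct the measure in (\ref{E:repr}). The argument is a variant of the Helffer--Sj\"ostrand formula (see \cite{DS}).

\begin{lemma}
For every admissible function $f$ there are $\beta>0$ and a complex measure $m_f$ on $\Sigma$ which satisfy (\ref{E:repr}).
\end{lemma}
\begin{proof}
We can assume that $\beta_0\le1$. Set $c=\int_\R F\,ds$. Since $\int_\R G\,ds=1$, the function $F-cG$ has a primitive $\Phi$ such that $\Phi$ and all its derivatives are $O(e^{-\beta_0|s|})$.

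Let $\chi_1$ be a smooth function supported in $(-1,1)$ and equal to one near $0$. For $\zeta=s+i\tau$ set
\[
\tilde\Phi(\zeta)=\sum_{j\ge0}\frac{(i\tau)^j}{j!}\Phi^{(j)}(s)\chi_1(n_j\tau).
\]
If the numbers $n_j\ge1$ increase fast enough, $\tilde\Phi$ is a smooth extension of $\Phi$ supported in $|\tau|<1$, and
\[
|\tilde\Phi|\le Ce^{-\beta_0|s|},\qquad|\bar\p\tilde\Phi|\le C_l|\tau|^le^{-\beta_0|s|}\quad\mbox{for all }l .
\]
The function $G_1(z)=(2\sinh(z/2))^{-2}$ differs from $z^{-2}$ by a function holomorphic for $|\im z|<2\pi$. Fix a real $s_0$. We apply Stokes' theorem to $\tilde\Phi(\zeta)G_1(s_0-\zeta)\,d\zeta$ outside a small disc around $s_0$ and let its radius tend to zero. This gives
\[
\Phi'(s_0)=-\frac1\pi\int\bar\p\tilde\Phi(\zeta)\,G_1(s_0-\zeta)\,ds\,d\tau .
\]
We have $G(z\pm i\pi)=-G_1(z)$. Set $\lambda(\zeta)=-\zeta+i\pi\operatorname{sgn}\tau$. Then $\lambda(\zeta)\in\Sigma$ for $0<|\tau|<1$, and
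\[
F(s_0)=cG(s_0)+\frac1\pi\int\bar\p\tilde\Phi(\zeta)\,G(s_0+\lambda(\zeta))\,ds\,d\tau .
\]
We take for $m_f$ the sum of $c\delta_0$ and the image of the measure $\pi^{-1}\bar\p\tilde\Phi\,ds\,d\tau$ under $\zeta\mapsto\lambda(\zeta)$. At the point $\lambda(\zeta)$ we have $r=|s|$ and $\eta=\sin(|\tau|/2)\ge|\tau|/\pi$. Hence (\ref{E:repr}) holds with $\beta=\beta_0/2$.
\end{proof}

\end{document}
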